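\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\bf\Large (Anti-)BRST and (Anti-)co-BRST Symmetries in 2D non-Abelian Gauge Theory: Off-Shell Algebra and Classification of Covariant Gauges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:} Kumar, Kureel and Malik realized the Hodge algebra in two-dimensional (2D) non-Abelian gauge theory through five symmetries, whose algebra closes on-shell and modulo Curci-Ferrari (CF) type restrictions. We determine which of the (anti-)BRST and (anti-)co-BRST symmetries can exist in a general local covariant gauge, allowing arbitrary local nonlinear corrections to the transformations. Up to field redefinitions and terms of higher dimension, all four coexist only in the Landau gauge and in two chiral gauges. There they belong to the eight-generator algebra of K\"ahler geometry, which closes off-shell. The other linear Lorenz gauges admit exactly three, and the CF gauge exactly two. Two colour-singlet multipliers restore all eight symmetries in the CF gauge, off-shell and without restrictions. With massless quarks of both chiralities, no covariant gauge admits a co-BRST symmetry. With one chirality, the whole algebra survives in a chiral gauge, and its Laplacian acts non-trivially on solutions. All statements concern the classical gauge-fixed action.

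\newpage
\section{Introduction}

A gauge-fixed Yang-Mills action retains the gauge principle in the form of the nilpotent Becchi-Rouet-Stora-Tyutin (BRST) symmetry [1]. Many gauges also have an anti-BRST symmetry, which anticommutes with it when the Curci-Ferrari (CF) condition holds [2]. In two dimensions there can be a further pair, the co-BRST and anti-co-BRST symmetries, which change the field strength and preserve the gauge condition [3,4]. The BRST and co-BRST transformations then obey the algebra of the exterior derivative and its adjoint.

The Abelian theory has all four fermionic symmetries [4], and the co-BRST symmetry survives the coupling to massless Dirac fields [5]. The non-Abelian theory is less well understood. In [6,7], keeping all four led to a tower of CF-type restrictions, starting with the vanishing of the commutators of the electric field with the ghosts. Kumar, Kureel and Malik [8] imposed the first of these through adjoint multipliers. They obtained two Lagrangian densities, each with five symmetries, three of them fermionic. Their algebra closes only with the help of field equations and restrictions. The later field-theoretic models known to us are Abelian (see, e.g., [9]). It has remained open whether a better gauge, or better transformation laws, would remove the restrictions. The extension to interacting non-Abelian theories, proposed in [4], has remained open too.

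Several related facts are known in other contexts. Chern-Simons theory in the Landau gauge has vector supersymmetries [10], whose reduction gives scalar supersymmetries of 2D BF theory [11,12]. The Landau and CF gauges have an $sl(2,{\mathbb R})$ symmetry in the ghost sector [13]. Gauge conditions in involution produce a second BRST charge [14]. These are existence results. In the other direction, it is noted in [15] that the linear vector supersymmetry is lost for a non-zero gauge parameter. We know of no result that excludes corrected transformations or other gauges.

We establish the following.
\begin{itemize}
\item Our main result, Theorem 2, classifies the covariant gauges by their fermionic symmetries. It gives necessary conditions for every local covariant gauge fermion and every local transformation law. For gauge fermions of the lowest dimension, it decides exactly when a co-BRST symmetry exists and when all four symmetries exist. It also excludes the co-BRST symmetry in massless 2D QCD.
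\item In the gauge used in [8], Theorem 3 gives one Lagrangian density with eight symmetries in place of five. Its algebra closes without field equations or restrictions.
\item Theorem 4 realizes the same algebra with non-Abelian matter. Its Laplacian, unlike that of the pure theory, does not vanish on-shell.
\end{itemize}
The existence half of the classification rests on Theorem 1. For Landau-gauge BF theory its content can be assembled from [10--13], and we claim no novelty for that case. We prove it in the generality that the other theorems require.

Sec.~2 introduces the Lagrangian density and the transformations, and Sec.~3 derives their algebra. The classification is stated in Sec.~4 and proved in Sec.~5. Sec.~6 treats the CF gauge and chiral matter, and Sec.~7 concludes. Three Appendices contain the explicit computations.\\

\noindent
{\it Convention and Notations}: We use $x^\pm=(x^0\mp x^1)/\sqrt2$, so that $F_{+-}=F_{01}$ and $\partial\cdot A=\partial_+A_-+\partial_-A_+$. Lorentz invariance means invariance under boosts; parity is not assumed. For $su(N)$-valued fields we write
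\[
X\cdot Y=X^aY^a,\qquad (X\times Y)^a=f^{abc}X^bY^c,\qquad (X\circ Y)^a=d^{abc}X^bY^c .
\]
Every invariant bilinear map $su(N)\times su(N)\to su(N)$ is a combination of $\times$ and $\circ$. The latter is absent for $N=2$. With $|X|$ the Grassmann parity,
\[
X\times Y=-(-1)^{|X||Y|}\,Y\times X,\qquad X\cdot(Y\times Z)=(X\times Y)\cdot Z. \tag{1}
\]
The covariant derivative is $D_\pm X=\partial_\pm X+A_\pm\times X$. Transformations are graded derivations that act from the left and commute with $\partial_\pm$. The sign $\simeq$ denotes equality up to a total derivative. Our $\phi$, $\times$ and $\bar C$ are the ${\cal B}$, $i\times$ and $-i\bar C$ of [8].\\

\noindent
{\it Standard Definition}: On a K\"ahler manifold, the operators $d,\delta,\Delta$ are accompanied by $d^c$, its adjoint $\delta^c$, the Lefschetz operators $L,\Lambda$ and the shifted form degree $H=[L,\Lambda]$ (see, e.g., [16]). They satisfy
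\[
\begin{gathered}
\{d,\delta\}=\{d^c,\delta^c\}=\Delta,\\
[L,\delta]=d^c,\quad [L,\delta^c]=-d,\quad [\Lambda,d]=-\delta^c,\quad [\Lambda,d^c]=\delta .
\end{gathered}\tag{2}
\]
The operator $H$ measures the degree, and all other graded brackets vanish. We call this the K\"ahler algebra. The Hodge algebra is its subalgebra spanned by $d,\delta,\Delta$.

\section{Preliminaries: Lagrangian Formulation}

The independent fields are $A_\pm$, the auxiliary fields $\phi$ and $B$, and the ghosts $C$ and $\bar C$, of ghost numbers $+1$ and $-1$. For real $p,q$ with $p+q=2$ we define
\[
\begin{gathered}
E=\partial_+A_--\partial_-A_++A_+\times A_-,\qquad \chi=p\,\partial_+A_-+q\,\partial_-A_+,\\
\bar B=-B-C\times\bar C .
\end{gathered}\tag{3}
\]
Thus $\bar B$ is only an abbreviation, and the CF condition is an identity. Our basic Lagrangian density is
\[
{\cal L}_0=\phi\cdot E-\frac\kappa2\,\phi\cdot\phi+B\cdot\chi+p\,\partial_+\bar C\cdot D_-C+q\,\partial_-\bar C\cdot D_+C. \tag{4}
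\]
Here $\kappa=1$ gives the Yang-Mills theory of [8], and $\kappa=0$ gives BF theory. The choice $p=q=1$ is the Landau gauge. Every choice with $pq\neq0$ reduces to it by a linear change of fields and a rescaling of $\kappa$ (Appendix C). We call the remaining cases, $p=0$ and $q=0$, the {\it chiral gauges}.

The (anti-)BRST and (anti-)co-BRST transformations are
\[
\begin{array}{c|cccc}
 & s_b & s_{ab} & s_d & s_{ad}\\ \hline
A_+ & D_+C & D_+\bar C & p\,\partial_+\bar C & p\,\partial_+C\\
A_- & D_-C & D_-\bar C & -q\,\partial_-\bar C & -q\,\partial_-C\\
C & -\frac12C\times C & \bar B & \phi & 0\\
\bar C & B & -\frac12\bar C\times\bar C & 0 & -\phi\\
\phi & \phi\times C & \phi\times\bar C & 0 & 0\\
B & 0 & B\times\bar C & 0 & \phi\times C\\ \hline
\bar B & \bar B\times C & 0 & -\phi\times\bar C & 0
\end{array}\tag{5}
\]
The last row follows from the others. In [6--8], both $B$ and $\bar B$ are inert under $s_d$ and $s_{ad}$. That choice does not preserve the CF condition, and this failure produces the restrictions $\phi\times C=\phi\times\bar C=0$. The entry $s_{ad}B=\phi\times C$, which appears for BF theory in [12], repairs it.

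The ghost $sl(2,{\mathbb R})$ of [13] is generated by the ghost number $s_g$ and by
\[
s_L\bar C=C,\quad s_LB=-\tfrac12C\times C,\qquad s_\Lambda C=\bar C,\quad s_\Lambda B=-\tfrac12\bar C\times\bar C, \tag{6}
\]
with the other independent fields inert. Finally, $s_w=\{s_b,s_d\}$ annihilates $C,\bar C,\phi,B$ and acts on the gauge field as $s_wA_\pm=W_\pm$, where
\[
\begin{aligned}
W_+&=D_+\phi+p\,(\partial_+B+\partial_+\bar C\times C),\\
W_-&=D_-\phi-q\,(\partial_-B+\partial_-\bar C\times C).
\end{aligned}\tag{7}
\]

It is convenient to grade all expressions by a {\it dimension}. We assign $1$ to $\partial_\pm,A_\pm,C,\bar C$, and $2$ to $\phi,B$. Constants have dimension $0$. Then ${\cal L}_0$ has dimension $4$, and each transformation in (5) raises the dimension by $1$.

\section{Algebraic Structures: Symmetries and Charges}

{\bf Theorem 1.} {\it The density ${\cal L}_0$ is invariant, up to total derivatives, under the eight transformations above. They obey the K\"ahler algebra identically in the fields, with}
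\[
(d,\ \delta,\ d^c,\ \delta^c,\ \Delta,\ L,\ \Lambda,\ H)\ \longleftrightarrow\ (s_b,\ s_d,\ s_{ad},\ -s_{ab},\ s_w,\ s_L,\ s_\Lambda,\ s_g). \tag{8}
\]

\noindent
{\it Proof.} Evaluation on the independent fields gives
\[
\begin{gathered}
s_b^2=s_d^2=0,\qquad [s_L,s_\Lambda]=s_g,\qquad [s_L,s_b]=[s_\Lambda,s_d]=0,\\
[s_\Lambda,s_b]=s_{ab},\qquad [s_L,s_d]=s_{ad}.
\end{gathered}\tag{9}
\]
Both $s_L$ and $s_\Lambda$ annihilate $\partial_\pm B+\partial_\pm\bar C\times C$, and hence $W_\pm$. They therefore commute with $s_w$.

The derivations that raise the dimension by one form a finite-dimensional representation of $sl(2,{\mathbb R})$. By (9), $s_b$ is a highest vector of weight $1$, and $s_d$ is a lowest vector of weight $-1$. Each generates a doublet, so
\[
[s_L,s_{ab}]=s_b,\qquad [s_\Lambda,s_{ad}]=s_d,\qquad [s_\Lambda,s_{ab}]=[s_L,s_{ad}]=0 .
\]
Commuting $s_b^2=0$ once and twice with $s_\Lambda$ gives $\{s_b,s_{ab}\}=s_{ab}^2=0$. Commuting $s_d^2=0$ with $s_L$ gives $\{s_d,s_{ad}\}=s_{ad}^2=0$ in the same way. Commuting $\{s_b,s_d\}=s_w$ with $s_L$, with $s_\Lambda$, and with both in turn gives
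\[
\{s_b,s_{ad}\}=0,\qquad \{s_{ab},s_d\}=0,\qquad \{s_{ab},s_{ad}\}=-s_w .
\]
By nilpotency, $s_w$ commutes with $s_b$ and $s_d$. Since $s_b,s_d,s_L,s_\Lambda$ generate the algebra, $s_w$ is central. This proves (2). The invariance of ${\cal L}_0$ under these four generators is verified in Appendix A, and the other invariances follow by taking brackets. $\Box$\\

The restrictions also disappear from the charges. With $S=\int d^2x\,{\cal L}_0$ one has $W_\pm=\mp\,\delta S/\delta A_\mp$. Put
\[
u=\phi-qB,\qquad v=\phi+pB. \tag{10}
\]
The co-BRST current is $J_+=p\,u\cdot\partial_+\bar C$, $J_-=q\,v\cdot\partial_-\bar C$. Its divergence,
\[
\partial_-J_++\partial_+J_-=p\,W_-\cdot\partial_+\bar C+q\,W_+\cdot\partial_-\bar C+\phi\cdot(pD_-\partial_+\bar C+qD_+\partial_-\bar C),
\]
is a combination of the field equations of $A_\pm$ and $C$. From (5) and (7),
\[
\begin{gathered}
s_{ad}J_+=-q\,\phi\cdot W_++\partial_+Y,\qquad s_{ad}J_-=-p\,\phi\cdot W_--\partial_-Y,\\
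s_bJ_\pm=\pm\,\phi\cdot W_\pm\mp\tfrac12\,\partial_\pm(\phi\cdot\phi+pq\,B\cdot B),
\end{gathered}\tag{11}
\]
where $Y=\frac12(q-p)\,\phi\cdot\phi+pq\,\phi\cdot B$. On a spatial circle, the first line gives $s_{ad}Q_d=0$ on-shell, with no condition on $\phi\times C$. The second line gives $Q_w=0$, as in the Abelian theory [4]. The realization is therefore algebraic only: if $Q_d$ were the adjoint of $Q_b$ for a positive inner product, $\{Q_b,Q_d\}=0$ would force $Q_b=0$.

\section{Covariant Gauges: Normal Form and Classification}

We call an expression {\it local} if it is a polynomial, or a formal power series, in the fields and their derivatives with constant coefficients. A {\it covariant gauge} is a density
\[
{\cal L}=\phi\cdot E-\frac\kappa2\,\phi\cdot\phi+s_b\Psi ,
\]
where $\Psi$ is local, has ghost number $-1$, and is invariant under boosts and global colour rotations. We require that ${\cal L}$ contain the ghost kinetic term $\bar C\cdot\partial_+\partial_-C$.

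No such $\Psi$ has terms of dimension below $3$. Up to total derivatives, the most general one is
\[
\Psi=\bar C\cdot\Big(\chi+\beta E+\zeta\phi+\frac\xi2B-\frac{\bar\xi}2\bar B+\nu\,A_+\circ A_-\Big)+(\mbox{dimension}>3), \tag{12}
\]
with $\nu=0$ for $N=2$. The ghost kinetic term is proportional to $p+q$, which we set equal to $2$ by rescaling $\bar C$ and $B$ together.

If $s_bM=M\times C$, then $s_b(\bar C\cdot M)=-\bar B\cdot M$. This applies to $M=E,\phi,\bar B$. The shift $\phi\to\phi+\beta\bar B$ preserves the form of $s_b$ and removes $\beta$. Its only other effect in dimension $4$ is $\zeta\to\zeta+\kappa\beta$ and $\bar\xi\to\bar\xi-2\beta\zeta-\kappa\beta^2$. Every covariant gauge thus has the {\it normal form}
\[
\begin{aligned}
{\cal L}\simeq{}&{\cal L}_0+\frac\xi2\,B\cdot B+\frac{\bar\xi}2\,\bar B\cdot\bar B-\zeta\,\phi\cdot\bar B\\
&+\nu\,s_b\big[\bar C\cdot(A_+\circ A_-)\big]+(\mbox{dimension}>4).
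\end{aligned}\tag{13}
\]
The case $p=q=1$, $\zeta=\nu=0$ is the family of Baulieu and Thierry-Mieg [17]. It contains the linear gauges, $\bar\xi=0$, and the CF gauges, $\xi=\bar\xi$.

We also allow massless fermions $\psi_\pm$, of dimension $3/2$ and boost weight $\pm\frac12$:
\[
{\cal L}_\psi=\frac i2\,\psi_+^T\big(\partial_-+T(A_-)\big)\psi_++\frac i2\,\psi_-^T\big(\partial_++T(A_+)\big)\psi_- . \tag{14}
\]
Here $T$ is a representation by real antisymmetric matrices, which may differ for the two chiralities. Complex fermions are written in real components. We call $\psi_\pm$ {\it charged} if its representation is non-trivial. We set $s_b\psi=-T(C)\psi$, $s_{ab}\psi=-T(\bar C)\psi$ and $s_d\psi=s_{ad}\psi=0$. The terms of higher dimension in $\Psi$ may depend on $\psi_\pm$.

A {\it fermionic symmetry} is a local odd derivation $r$, of ghost number $\pm1$, that commutes with boosts and colour rotations and satisfies $r{\cal L}\simeq0$. We assume neither nilpotency nor any particular algebra. Let $\eta$ be the ghost with the same ghost number as $r$, and let $\eta'$ be the other ghost. The {\it type} $(\alpha,\gamma)$ of $r$ is defined by
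\[
rA_\pm=\epsilon_\pm\,\partial_\pm\eta+\cdots,\qquad \epsilon_+=\alpha+p\gamma,\quad \epsilon_-=\alpha-q\gamma, \tag{15}
\]
where the dots are nonlinear or of higher dimension. Then $rE=-2\gamma\,\partial_+\partial_-\eta+\cdots$. So $\gamma\ne0$ says that $r$ changes the linearized field strength, and we take this as the definition of an (anti-)co-BRST symmetry. The standard transformation of type $(\alpha,\gamma)$ is
\[
\hat s=\alpha s_b+\gamma s_{ad}\quad(\eta=C),\qquad\qquad \hat s=\alpha s_{ab}+\gamma s_d\quad(\eta=\bar C).
\]

\noindent
{\bf Theorem 2.} {\it Let a covariant gauge in the normal form (13), with or without the matter (14), have a fermionic symmetry of type $(\alpha,\gamma)\ne(0,0)$. Then:
\begin{enumerate}
\item[(i)] for ghost number $+1$, \ $\gamma\,\xi=0$;
\item[(ii)] for ghost number $-1$, \ $\nu=0$ and $\alpha\,\zeta+\gamma\,\bar\xi=0$;
\item[(iii)] $q\gamma=0$ if $\psi_+$ is charged, and $p\gamma=0$ if $\psi_-$ is charged.
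\end{enumerate}
Conversely, suppose that $\nu=0$ and that the terms of higher dimension are absent. If these conditions hold, then $\hat s$ is a symmetry.}\\

For the pure theory with $\nu=0$ and no higher terms, the theorem gives the following list. Every fermionic symmetry has the type of a combination of those listed.
\[
\begin{array}{l|l}
\mbox{gauge} & \mbox{fermionic symmetries}\\ \hline
\xi=\bar\xi=\zeta=0\ \ \mbox{(Landau, chiral)} & s_b,\ s_{ab},\ s_d,\ s_{ad}\\
\xi\ne0,\ \bar\xi=\zeta=0\ \ \mbox{(linear)} & s_b,\ s_{ab},\ s_d\\
\bar\xi\ne0,\ \xi=\zeta=0 & s_b,\ s_{ab},\ s_{ad}\\
\xi\bar\xi\ne0,\ \zeta=0\ \ \mbox{(includes CF)} & s_b,\ s_{ab}\\
\zeta\ne0 & s_b,\ \zeta s_d-\bar\xi s_{ab},\ \mbox{and } s_{ad}\mbox{ if }\xi=0
\end{array}
\]
Terms of higher dimension cannot enlarge the list. We draw four consequences.

First, four fermionic symmetries of independent types require $\xi=\bar\xi=\zeta=\nu=0$. The part of dimension four is then ${\cal L}_0$, so the density of Theorem 1 is unique in this sense.

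Second, a pure gauge theory of dimension four has a co-BRST symmetry if and only if $\nu=0$ and either $\zeta\ne0$ or $\bar\xi=0$. In that case $\hat s^2=0$ and $\{s_b,\hat s\}=\gamma s_w$, so the Hodge algebra holds off-shell. In the linear gauges, the five symmetries $s_b,s_{ab},s_d,s_w,s_g$ close without multipliers.

Third, no change of the transformation laws can give either density in Eq.~(1) of [8] all four symmetries. If the CF condition is solved there, one obtains $\xi=\bar\xi=1$, which has neither a co-BRST nor an anti-co-BRST symmetry. If $\bar B$ is kept independent in the density ${\cal L}_B$ of [8], it decouples. Setting it to zero turns any symmetry into one of the linear gauge $\xi=1$, which has no anti-co-BRST symmetry. The conjugate density corresponds in the same way to $\xi=0$, $\bar\xi=1$.

Fourth, if both chiralities are charged, then (iii) and $p+q=2$ give $\gamma=0$. Massless 2D QCD therefore has no local (anti-)co-BRST symmetry in any covariant gauge. The Abelian result of [5] does not extend.

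\section{Obstructions: Proof of the Classification}

The converse part follows from Theorem 1 and the table (5). For the gauge sector with $\nu=0$ and no higher terms, they give
\[
\hat s{\cal L}\simeq
\begin{cases}
\gamma\xi\;B\cdot(\phi\times C), & \eta=C,\\
-(\alpha\zeta+\gamma\bar\xi)\;\bar B\cdot(\phi\times\bar C), & \eta=\bar C .
\end{cases}\tag{16}
\]
Under (iii), $\hat s$ acts on each charged fermion, and on the component of $A$ coupled to it, as a gauge transformation with parameter $\alpha\eta$. Hence ${\cal L}_\psi$ is invariant as well.

For the direct part we must show that no correction to $\hat s$ can cancel (16). We look for an obstruction in cubic order, as in the theory of consistent interactions [18].\\

\noindent
{\it Step 1: Reduction to lowest dimension.} Decompose $r$ by the amount by which it raises the dimension. Its lowest non-zero part is a symmetry of the part of ${\cal L}$ of dimension four. By ghost number, boost weight and colour, $rA_\pm$, $r\eta$ and $r\eta'$ have dimension at least $2$, and $r\psi_\pm$ has dimension at least $5/2$. In $r\phi$ and $rB$, the only possible terms of dimension below $3$ are $k\eta$ and $k'\eta$. These would produce
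\[
\eta\cdot\big[(k+pk')\,\partial_+A_--(k-qk')\,\partial_-A_+\big],
\]
which nothing can cancel. Hence $k=k'=0$. We may therefore assume that ${\cal L}$ has dimension four and that $r$ raises the dimension by exactly one. This does not change the type.

A pair of fermions has dimension $3$, and together with a ghost it has dimension $4$. So the variations of $A_\pm,C,\bar C,\phi,B$ contain no $\psi$, while $r\psi_\pm=\eta^aM_a^\pm\psi_\pm$ with constant matrices. The gauge sector and each of the two terms in (14) are thus invariant separately. Until Step 5, ${\cal L}$ denotes the gauge sector.\\

\noindent
{\it Step 2: The general correction.} Put $t=r-\hat s$. Dimension and covariance leave
\[
\begin{aligned}
tA_\pm&=m_\pm\,A_\pm\times\eta+n_\pm\,A_\pm\circ\eta,\\
t\eta'&=Z+X+(\mbox{terms in }C\bar C),\qquad t\eta\propto\eta\times\eta,\\
t\phi&=k_1\,\partial_+\partial_-\eta+(\mbox{nonlinear terms}),\\
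tB&=k_2\,\partial_+\partial_-\eta+(\mbox{nonlinear terms}).
\end{aligned}\tag{17}
\]
Here $Z$ is a linear combination of $\phi,B,\partial_+A_-,\partial_-A_+$, and $X$ is bilinear in $A_+$ and $A_-$, without derivatives.

In the equation $t{\cal L}+\hat s{\cal L}\simeq0$, keep the terms that are linear in $\eta$ and free of $\eta'$. Integrate by parts to bring them to the form $\eta\cdot R$. Then $R$ is the Euler derivative of a total derivative, so it vanishes identically. So do its parts $R_1$ and $R_2$, which are linear and quadratic in the bosonic fields.\\

\noindent
{\it Step 3: Test configurations.} In the variables (10), the quadratic part of ${\cal L}$ is
\[
{\cal L}_2\simeq v\cdot\partial_+A_--u\cdot\partial_-A_+-U(u,v)-2\,\bar C\cdot\partial_+\partial_-C,
\]
where $U$ is a colour-invariant quadratic form. Choose arbitrary smooth functions $u,v$, and let $A_\pm$ be any solution of
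\[
\partial_+A_-=\frac{\partial U}{\partial v},\qquad \partial_-A_+=-\frac{\partial U}{\partial u}. \tag{18}
\]
Solutions are obtained by integration, and arbitrary functions of $x^\pm$ can be added to $A_\pm$. In particular, the values of $u,v,\partial_\pm u,\partial_\pm v,A_\pm$ at a point are independent.

Equations (18) are the Euler equations of ${\cal L}_2$ for $\phi$ and $B$. On these configurations, every term of $R$ that comes from $t\phi$ or $tB$ acting on ${\cal L}_2$ therefore vanishes. Since $\hat s{\cal L}$ starts in cubic order, $R_1=0$ reduces to $\partial_+\partial_-Z=0$. By (18), $Z$ is a constant linear combination of the arbitrary functions $u$ and $v$. Hence $Z=0$ on all test configurations, and $Z$ drops out of $R_2$.\\

\noindent
{\it Step 4: The obstruction.} The remaining contributions to $R_2$ come from three sources.
\begin{itemize}
\item The term $X$ acts on ${\cal L}_2$, and the terms with $k_1,k_2$ act on the vertices $\phi\cdot(A_+\times A_-)$ and $\nu B\cdot(A_+\circ A_-)$. Together they give $\partial_+\partial_-X'$, where $X'^a=X'^a_{bc}A_+^bA_-^c$ with constant coefficients.
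\item The variation $tA_\pm$ acts on ${\cal L}_2$ and gives $-\partial_+v\cdot tA_-+\partial_-u\cdot tA_+$.
\item The term $\hat s{\cal L}$ gives $\omega\,B\times\phi+\nu K$. By (16), $\omega=\gamma\xi$ for $\eta=C$, and $\omega=\alpha\zeta+\gamma\bar\xi$ for $\eta=\bar C$. The expression $K$ is computed in Appendix B. It contains only $\circ$ products, and it vanishes when $u=v=0$.
\end{itemize}
From (10), $B\times\phi=-\frac12u\times v$. On test configurations we thus have
\[
\begin{aligned}
0={}&\partial_+\partial_-X'-\frac\omega2\,u\times v-m_-\,\partial_+v\times A_-+m_+\,\partial_-u\times A_+\\
&-n_-\,\partial_+v\circ A_-+n_+\,\partial_-u\circ A_++\nu K .
\end{aligned}\tag{19}
\]
Take first $u=v=0$ and $A_\pm=A_\pm(x^\pm)$. Only $X'^a_{bc}\,\partial_+A_+^b\,\partial_-A_-^c$ survives, so $X'=0$.

After the use of (18), the rest of (19) is a quadratic identity in the independent vectors $u,v,\partial_\pm u,\partial_\pm v,A_\pm$. The part bilinear in any two of them must vanish. Within that part, the antisymmetric product $\times$ and the symmetric product $\circ$ cannot cancel each other. Therefore
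\[
\omega=0,\qquad m_+=m_-=0. \tag{20}
\]
For $\eta=\bar C$, Appendix B shows that $\partial_+u\circ A_-$ and $\partial_-v\circ A_+$ occur in $K$ with coefficients $\epsilon_+$ and $-\epsilon_-$. They occur nowhere else in (19). So $\nu\epsilon_\pm=0$, and $\nu=0$ because the type is non-zero. This proves (i) and (ii).\\

\noindent
{\it Step 5: Matter.} Let $\psi=\psi_+$ be charged. Multiply $r$ by an anticommuting constant $\vartheta$ to obtain an even variation $\delta$. With $\theta=\vartheta\eta$ we have $\delta\psi=M\psi$, where $M=\theta^aM_a^+$. The first term of (14) varies by $i/2$ times
\[
\psi^T(M+M^T)\,\partial_-\psi+\psi^T\big[\partial_-M+M^TT(A_-)+T(A_-)M+T(\delta A_-)\big]\psi .
\]
Its Euler derivative with respect to $\psi$ contains $2(M+M^T)\partial_-\psi$, so $M$ is antisymmetric. The matrix in square brackets is then antisymmetric too, and it must vanish:
\[
T(\delta A_-)=-\partial_-M-[T(A_-),M].
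\]
The linear terms give $M=-\epsilon_-T(\theta)$. Since $su(N)$ is simple, $T$ is faithful, and we conclude that $rA_-=\epsilon_-D_-\eta$. On the other hand, (17) and (20) give
\[
rA_-=\epsilon_-\,\partial_-\eta+\alpha\,A_-\times\eta+n_-\,A_-\circ\eta .
\]
Comparison of the $\times$ terms yields $\epsilon_-=\alpha$, that is, $q\gamma=0$. The same argument for $\psi_-$ yields $p\gamma=0$. This proves (iii) and completes the proof of Theorem 2. $\Box$

\section{Novel Observations: CF Gauge and Chiral Matter}

By Theorem 2, the CF gauge needs additional fields if it is to have a co-BRST symmetry. Adjoint fermionic multipliers were used for this purpose in [6,8]. We now show that two colour singlets restore the whole algebra. They act as fermionic partners of the gauge parameter, in the spirit of [19].

Let $\lambda$ and $\bar\lambda$ be anticommuting singlet fields of ghost numbers $+1$ and $-1$. We extend the transformations by
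\[
s_d\lambda=\xi,\qquad s_{ad}\bar\lambda=-\xi,\qquad s_L\bar\lambda=\lambda,\qquad s_\Lambda\lambda=\bar\lambda. \tag{21}
\]
Apart from the action of $s_g$, all their other variations vanish.\\

\noindent
{\bf Theorem 3.} {\it For every $\xi$, the density
\[
{\cal L}_{CF}={\cal L}_0+\frac\xi2\,(B\cdot B+\bar B\cdot\bar B)+\bar\lambda\;B\cdot(\phi\times C)+\lambda\;\bar B\cdot(\phi\times\bar C) \tag{22}
\]
is invariant under all eight transformations, up to total derivatives. They obey the K\"ahler algebra identically in the fields.}\\

\noindent
{\it Proof.} On $\lambda$ and $\bar\lambda$, every product of two odd generators vanishes. The brackets with $s_L,s_\Lambda,s_g$ follow directly from (21). For example, $[s_L,s_d]\bar\lambda=-s_d\lambda=s_{ad}\bar\lambda$ and $[s_\Lambda,s_{ad}]\lambda=-s_{ad}\bar\lambda=s_d\lambda$. So the algebra of Theorem 1 is unchanged.

Put $I=\frac12(B\cdot B+\bar B\cdot\bar B)$. By (5), it is annihilated by $s_b$ and $s_{ab}$. By the Jacobi identity, $s_LI=\frac12(C\times\bar C)\cdot(C\times C)=0$, and likewise $s_\Lambda I=0$. It is also annihilated by $s_w$. Moreover,
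\[
\Omega\equiv B\cdot(\phi\times C)=s_{ad}I,\qquad \bar\Omega\equiv\bar B\cdot(\phi\times\bar C)=-s_dI .
\]
The algebra then shows that $s_b$ and $s_{ab}$ annihilate $\Omega$ and $\bar\Omega$. So do $s_d$ and $s_{ad}$, because $\phi\times\phi=0$. The algebra also gives
\[
s_L\bar\Omega=-\Omega,\qquad s_\Lambda\Omega=-\bar\Omega,\qquad s_L\Omega=s_\Lambda\bar\Omega=0 .
\]
With (21), every generator annihilates $\xi I+\bar\lambda\Omega+\lambda\bar\Omega$. The invariance of ${\cal L}_0$ completes the proof. $\Box$\\

For $p=q=\kappa=\xi=1$, the single density (22) replaces both densities in Eq.~(26) of [8]. No field equation and no restriction enters its symmetries or their algebra. As in [8], the multipliers do modify the field equations. Because they shift by constants, the (anti-)co-BRST symmetries do not preserve $\lambda=\bar\lambda=0$, in agreement with Theorem 2.

We turn to matter. Condition (iii) leaves one possibility for charged fermions, namely a single chirality in a chiral gauge. This possibility is realized.\\

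\noindent
{\bf Theorem 4.} {\it Let $p=2$ and $q=0$, and let only $\psi_+$ be present, in any non-trivial representation. Then ${\cal L}_0+{\cal L}_\psi$ has all eight symmetries, and they obey the K\"ahler algebra identically in the fields. The transformation $s_w$ does not vanish on-shell.}\\

\noindent
{\it Proof.} Set $s_L\psi_+=s_\Lambda\psi_+=0$. The density ${\cal L}_\psi$ is BRST invariant and depends only on $A_-$ and $\psi_+$. For $q=0$, both are inert under $s_d$, $s_L$ and $s_\Lambda$. The relations (9) hold on $\psi_+$, and
\[
s_w\psi_+=-T(\phi)\,\psi_+ .
\]
Thus $s_w$ still commutes with $s_L$ and $s_\Lambda$, and the proof of Theorem 1 applies without change.

For the last statement, take a constant $\phi$ and set
\[
A_+=-\kappa\,x^-\phi,\qquad A_-=B=C=\bar C=0,\qquad \psi_+=\vartheta\,\psi_0,
\]
where $\vartheta$ is an anticommuting constant and $\psi_0$ is a constant vector. The matter current vanishes, $E=\kappa\phi$ and $D_\pm\phi=0$, so all field equations hold. We can choose $\phi$ and $\psi_0$ with $T(\phi)\psi_0\ne0$, and then $s_w\psi_+\ne0$. $\Box$

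\section{Conclusions}

The CF-type restrictions of [6--8] have two distinct origins. One is the choice of transformation laws for $B$ and $\bar B$, and it is removed by (5). The other is the cubic term (16), which no local correction can cancel. Its coefficients decide which covariant gauges have a co-BRST symmetry. They single out the Landau and chiral gauges as the only ones with all four fermionic symmetries. In the CF gauge, two singlet multipliers absorb this term. In both situations, the two-to-one correspondence of [8] with the Hodge algebra becomes a one-to-one, off-shell correspondence with the K\"ahler algebra.

Our results have the following limits. They concern the classical action, and we have not studied anomalies. In particular, the chiral fermions of Theorem 4 have a gauge anomaly that would have to be cancelled in a quantum theory. We do not claim a Hodge decomposition of a space of states. Theorem 2 does not cover non-local transformations, explicit dependence on the coordinates, or additional fields. For $\nu\neq0$ we have given only necessary conditions at ghost number $+1$; such gauges have no co-BRST symmetry in any case. The method of Sec.~5 needs only the free action and the cubic vertices, so it could be tried on non-Abelian deformations of the higher-form models in [9].

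\vskip 0.8cm
\begin{center}
{\bf Appendix A: On the invariance of ${\cal L}_0$}
\end{center}

\noindent
BRST invariance follows from ${\cal L}_0\simeq\phi\cdot E-\frac\kappa2\phi\cdot\phi+s_b(\bar C\cdot\chi)$. For the co-BRST transformation we have
\[
\begin{gathered}
s_d\chi=0,\qquad s_dE=-q\,D_+\partial_-\bar C-p\,D_-\partial_+\bar C,\\
s_d(D_+C)=D_+\phi+p\,\partial_+\bar C\times C,\qquad s_d(D_-C)=D_-\phi-q\,\partial_-\bar C\times C .
\end{gathered}
\]
The terms of $s_d{\cal L}_0$ with three ghosts are
\[
pq\,\big[\partial_+\bar C\cdot(\partial_-\bar C\times C)-\partial_-\bar C\cdot(\partial_+\bar C\times C)\big],
\]
and they cancel by (1). The remaining terms give
\[
s_d{\cal L}_0=-q\,\partial_+(\phi\cdot\partial_-\bar C)-p\,\partial_-(\phi\cdot\partial_+\bar C). \tag{A.1}
\]
Next, $\partial_\pm C\cdot(A_\mp\times C)=-\frac12A_\mp\cdot\partial_\pm(C\times C)$. Therefore
\[
\begin{aligned}
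s_L{\cal L}_0={}&-\frac p2\,\partial_+\big[A_-\cdot(C\times C)\big]-\frac q2\,\partial_-\big[A_+\cdot(C\times C)\big]\\
&+\frac{p-q}2\,\big[\partial_+(C\cdot\partial_-C)-\partial_-(C\cdot\partial_+C)\big].
\end{aligned}\tag{A.2}
\]
The variation $s_\Lambda{\cal L}_0$ is the same expression with $C$ replaced by $\bar C$.

\vskip 0.8cm
\begin{center}
{\bf Appendix B: On the contribution of the symmetric tensor}
\end{center}

\noindent
The cubic part of $s_b[\bar C\cdot(A_+\circ A_-)]$ is
\[
V=B\cdot(A_+\circ A_-)-\bar C\cdot(\partial_+C\circ A_-+A_+\circ\partial_-C).
\]
We apply the linear part of $\hat s$ and write the terms linear in $\eta$ and free of $\eta'$ as $\eta\cdot K$.

For $\eta=C$, the part $\alpha s_b$ gives nothing. The part $\gamma s_{ad}$ gives $\gamma\,[\,v\cdot(\partial_+C\circ A_-)+u\cdot(A_+\circ\partial_-C)\,]$, so that
\[
K=-\gamma\,\big[\partial_+(v\circ A_-)+\partial_-(u\circ A_+)\big]. \tag{B.1}
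\]
For $\eta=\bar C$, the linear part of $\hat s$ maps $A_\pm$ to $\epsilon_\pm\partial_\pm\bar C$ and maps $C$ to $P=\gamma\phi-\alpha B$. Hence
\[
K=\partial_+P\circ A_-+\partial_-P\circ A_+-\epsilon_+\,\partial_+(B\circ A_-)-\epsilon_-\,\partial_-(B\circ A_+). \tag{B.2}
\]
By (10) and (15), $P=\frac12(\epsilon_+u-\epsilon_-v)$ and $B=\frac12(v-u)$. The coefficient of $\partial_+u\circ A_-$ in (B.2) is therefore $\epsilon_+$, and that of $\partial_-v\circ A_+$ is $-\epsilon_-$.

\vskip 0.8cm
\begin{center}
{\bf Appendix C: On the equivalence with the Landau gauge}
\end{center}

\noindent
Let $p=1+\mu$ and $q=1-\mu$, with $pq\ne0$, and define
\[
A'_+=qA_+,\qquad A'_-=pA_-,\qquad \phi'=\frac{\phi}{pq},\qquad B'=B-\mu\phi'. \tag{C.1}
\]
Then $\chi=\partial\cdot A'$, and the field strength of $A'$ is $E'=pq\,E+\mu\chi$. It follows that
\[
\phi\cdot E+B\cdot\chi=\phi'\cdot E'+B'\cdot(\partial\cdot A').
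\]
The ghost terms of (4) equal $\partial_+\bar C\cdot D'_-C+\partial_-\bar C\cdot D'_+C$ up to a total derivative. Thus ${\cal L}_0$ is the Landau-gauge density of the primed fields, with $\kappa'=(pq)^2\kappa$. The inverse relation, $A_\pm=A'_\pm/(1\mp\mu)$, has the form of the Lax connection of the principal chiral model [20]. The chiral gauges lie at its two poles.

\end{document}
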